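# One-way interface modes at a quadratic band degeneracy: dispersion curves, rough and bent interfaces, and an explicit crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Zhang studied a sharp interface between oppositely magnetized square-lattice photonic crystals. They found two interface eigenvalues at one quasimomentum, and left unidirectionality and robustness open. We determine both dispersion curves across the whole gap. For every rational interface direction, we show that there are exactly two modes at each energy near the degeneracy, and that both travel the same way. Near the degeneracy energy we also prove one-way transport without reflection along interfaces of arbitrary direction, with non-periodic roughness, a corner and an arbitrary bounded defect. Elsewhere in the gap unidirectionality can fail; in the symmetric case we find the exact threshold. Finally, we verify all hypotheses for a lattice of thin gyromagnetic rods.

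## 1. Introduction

### 1.1 Previous results

Motivated by the experiment [WCJS], Qiu and Zhang [QZ, Theorem 1.10] considered a quadratic band degeneracy at energy $\lambda_*$, with a gyrotropic perturbation of size $\delta$ that changes sign across $x_1=0$. They assumed a no-fold condition, a nonzero coupling $t_*$, and that the two bands are opposite up to fourth order along $\kappa_2=\pi$. They obtained exactly two eigenvalues,
$$\lambda_*\pm\delta|t_*|/\sqrt2+o(\delta),$$
at the parallel quasimomentum $\kappa_2=\pi$. Their Remark 1.12 leaves unidirectionality and robustness unproved.

The closest other results are the following.

- For slowly varying walls in Schrödinger operators, Chaban, Marzuola and Weinstein [CMW] construct approximate edge states from an effective matrix Schrödinger operator. Such effective models also appear in physics [MBM, O]. The isotropic step model was solved in [MBM].
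- Bulk–interface theorems [D1, FS] and spectral flow computations [LLZ] give the *signed* number of modes. A signed count does not exclude backward modes or reflection.
- For conical degeneracies, Drouot [D2] proves reflectionless transport in bent Dirac models. Ammari and Qiu [AQ] treat the $2\pi/3$ bend of a valley-Hall interface, and Amenoagbadji and Weinstein [AW] study incommensurate line defects.
- Quadratic degeneracies are known to occur for Schrödinger operators [KMOW] and for small perfectly conducting inclusions [GLNS].

To my knowledge, Theorems 1–3 below are new. They concern the full wave operator with bounded measurable coefficients.

### 1.2 Setting

Let $\square=(-\frac12,\frac12)^2$ and $M=(\pi,\pi)$. Let $\sigma_j$ be the Pauli matrices and $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, so that $\sigma_2=iJ$.

Let $A(x)$ be a real symmetric matrix and $\varepsilon(x)$ a scalar. Both are bounded, measurable, uniformly positive and $\mathbb Z^2$-periodic, with $A(Ox)=OA(x)O^T$ and $\varepsilon(Ox)=\varepsilon(x)$ for $O\in C_{4v}$. Put
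$$L=-\varepsilon^{-1}\nabla\cdot A\nabla\quad\text{on }L^2(\varepsilon\,dx),\qquad B=\beta(x)\sigma_2,$$
where $\beta$ is real, bounded and periodic. Divergence-form operators are defined by their quadratic forms.

Let $V$ be the space of $H^1_{\rm loc}$ functions with $u(x+e_j)=-u(x)$. The Bloch fibre of $L-\lambda_*$ at $M+p$ is
$$T(p)=e^{-ip\cdot x}(L-\lambda_*)e^{ip\cdot x}=T_0+T_1(p)+T_2(p):V\to V^*,$$
with $T_j$ homogeneous of degree $j$.

**(H1)** $\ker T_0$ has a real orthonormal basis $v=(v_1,v_2)$ with $v(Ox)=Ov(x)$ for $O\in C_{4v}$.

Write $\Phi z=z_1v_1+z_2v_2$. Inversion symmetry gives $\Phi^*T_1\Phi=0$. With $T_0^{-1}$ the reduced inverse, set $Q=\Phi^*(T_2-T_1T_0^{-1}T_1)\Phi$. This matrix is real symmetric and satisfies $Q(Op)=OQ(p)O^T$. Hence
$$Q(p)=\begin{pmatrix}ap_1^2-bp_2^2&cp_1p_2\\cp_1p_2&ap_2^2-bp_1^2\end{pmatrix}.$$

**(H2)** $\det Q(p)<0$ for $p\ne0$, and $T(p)$ is invertible for real $p\notin2\pi\mathbb Z^2$ (no fold).

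**(H3)** $m:=\int_\square\beta\det(\nabla v_1,\nabla v_2)\,dx\ne0$.

We may exchange $v_1$ and $v_2$, and change the signs of $v_2$ and $B$. The last operation exchanges the two sides of the interface. So we assume
$$a,b,m>0,\qquad c>|a-b|.$$
The assumptions of [QZ] force $a=b$, and there $m=|t_*|$.

Put $\vartheta=(a-b)/\min(a+b,c)$. The spectral gap of $Q(-i\nabla)\pm m\sigma_2$ is
$$\mathcal I=\Big(-m\sqrt{1-\max(\vartheta,0)^2},\ m\sqrt{1-\min(\vartheta,0)^2}\Big).$$

**Walls.** Let $\tau_\pm$ be unit vectors with $\tau_+\neq-\tau_-$. Let
$$\Gamma=\{s\tau_-:s\le0\}\cup\{s\tau_+:s\ge0\},$$
oriented by increasing $s$. A *wall of width $R$* is a measurable Hermitian matrix function $\tilde B$ with $\|\tilde B\|_\infty\le\|B\|_\infty$ that, at distance greater than $R$ from $\Gamma$, equals $B$ on the right and $-B$ on the left. Set
$$L_\delta=-\varepsilon^{-1}\nabla\cdot(A+\delta\tilde B)\nabla .$$

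The wall is *straight* if $\tau_+=\tau_-=\tau$; we then write $\tau=Jn$. A straight wall is *periodic* if it is invariant under a primitive lattice vector $\ell\tau$. The interface of [QZ] has $n=e_1$ and $R=0$.

For a periodic wall, let $L_\delta[k]$ be the fibre defined by
$$u(x+\ell\tau)=e^{i\ell(M\cdot\tau+\sqrt\delta k)}u(x),\qquad |k|\le\pi/(\ell\sqrt\delta).$$
This range covers all parallel quasimomenta. A *mode at $E$* is an eigenfunction of some $L_\delta[k]$ with eigenvalue $\lambda_*+\delta E$. It is *forward* (*backward*) if the eigenvalue is simple and its $k$-derivative is positive (negative).

### 1.3 Results

Define
$$W(s)=(a+cs)^2+ab-b(a+b)s^2 .$$
Let $\mathcal S_1$ be the curve
$$k=s\Big(\frac{bm^2}{aW(s)}\Big)^{1/4},\qquad E=m\sqrt{ab}\,\frac{s^2-1}{\sqrt{W(s)}},\qquad a+cs>0,\ \ W(s)>0. \tag{1}$$
Let $\mathcal S_2$ be obtained by exchanging $a$ and $b$ and replacing $(k,E)$ by $(-k,-E)$. We shall see that these curves are disjoint analytic graphs $E=E_j(k)$, contained in
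$$\mathcal O=\{(k,E):\det(Q(\xi,k)+m\sigma_2-E)\neq0\text{ for all }\xi\in\mathbb R\}\supset\mathbb R\times\mathcal I.$$

**Theorem 1 (dispersion and exact count).** Assume (H1)–(H3) and fix a periodic wall.

**(a)** Let $n=e_1$. Let $\mathcal K$ be a compact subset of $\mathcal O$, or $\mathbb R\times I$ with $I\subset\mathcal I$ compact. For small $\delta$, the set $\{(k,E):\lambda_*+\delta E\in\sigma(L_\delta[k])\}$ coincides in $\mathcal K$ with two analytic curves $E_j^\delta(k)$ of simple eigenvalues, and
$$|E_j^\delta-E_j|+|\partial_kE_j^\delta-\partial_kE_j|\le C\sqrt\delta .$$
In particular, the eigenvalues at $\kappa_2=\pi$ are
$$\lambda_*-\delta m\sqrt{\tfrac b{a+b}}+O(\delta^{3/2}),\qquad\lambda_*+\delta m\sqrt{\tfrac a{a+b}}+O(\delta^{3/2}).$$

**(b)** There is $e_0>0$, depending only on $a,b,c,m$, with the following property. Whatever the direction of the wall, for small $\delta$ there are exactly two modes at each $E\in[-e_0,e_0]$, and both are forward.

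**(c)** Let $n=e_1$ and $a=b$, and put $c_*=\big((\sqrt{13}-3)/2\big)^{1/2}\approx0.55$. If $c>c_*a$, then (b) holds with $[-e_0,e_0]$ replaced by any compact subinterval of $\mathcal I=(-m,m)$. If $c<c_*a$, there are backward modes at energies in $\mathcal I$ for all small $\delta$.

When $a=b$, (H2) includes the condition $c\ne0$, which [QZ] does not impose. Our proof of the statement at $\kappa_2=\pi$ does not use it.

**Theorem 2 (robust one-way transport).** Assume (H1)–(H3), and let $I=[-e_0,e_0]$. There are $\delta_0,\rho_0,c_0>0$, depending only on the crystal, such that the following holds for $0<\delta<\delta_0$.

Take any $\Gamma$ and any wall of width $R\le\rho_0\delta^{-1/2}$. Obtain $\tilde L$ from $L_\delta$ by changing both coefficients arbitrarily on a bounded set, keeping them bounded, Hermitian and uniformly positive. Put $\Delta=\lambda_*+\delta I$.

**(a)** $\Delta\subset\sigma_{\rm ac}(\tilde L)$. In $\Delta$ there is no singular continuous spectrum, and there are finitely many eigenvalues, counted with multiplicity. If the wall is straight and $\tilde L=L_\delta$, there are no eigenvalues in $\Delta$.

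**(b)** Let $u$ have spectral support in $\Delta$ and be orthogonal to these eigenfunctions. Let $\mathcal C_\pm$ be any open cones containing $\pm\tau_\pm$. As $t\to\pm\infty$, the $L^2$ norm of $e^{-it\sqrt{\tilde L}}u$ outside
$$\mathcal C_\pm\cap\{|x|\ge c_0\sqrt\delta\,|t|\}$$
tends to zero.

If $a=b$, $c>c_*a$, and $\tau_\pm$ are parallel to coordinate axes, then $I$ may be any compact subinterval of $\mathcal I$. The constants then depend also on $I$.

Thus every such wave arrives along the first arm and leaves entirely along the second. The directions may be irrational, and $\delta_0$ does not depend on the directions, the roughness or the defect.

**Theorem 3 (an explicit crystal).** Let $A$ be the identity, let $\beta$ be the indicator function of the discs of radius $r$ centred on $\mathbb Z^2$, and let $\varepsilon=1+\eta\beta$. For every small $r$ there is $\eta\sim(\pi^2r^2|\log r|)^{-1}$ such that (H1)–(H3) hold at a degeneracy of the second and third bands.

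For these crystals, periodic walls with $n=e_1$ also carry backward modes at some energies in $\mathcal I$ when $\delta$ is small.

So Theorems 1(a,b) and 2 are unconditional for these crystals, and in general $[-e_0,e_0]$ cannot be replaced by the whole gap in Theorem 1(b).

**Remark (the band index matters).** Assumption 1.4 of [QZ] places the degeneracy between bands 1 and 2. As stated, it cannot be satisfied. Indeed, the functions $v_j(\operatorname{dist}(x_1,\mathbb Z),x_2)$ have quasimomentum $(0,\pi)$ and opposite parities in $x_2$. By mirror symmetry, both have Rayleigh quotient $\lambda_*$. Min–max gives $\lambda_2(0,\pi)\le\lambda_*$. But parts (2) and (3) of that assumption, with continuity, give $\lambda_2(\kappa_1,\pi)>\lambda_*$ for $0\le\kappa_1<\pi$. We therefore allow any band index. No result of [QZ] is used below.

Auxiliary notation is local to each section.

## 2. Reduction to an effective operator

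We use the spectral approach to homogenization of Birman and Suslina [BS]. Resolvent reductions at Dirac points appear in [DW]. Here we also need one derivative in $k$, and uniformity in the wall.

Put $h=\sqrt\delta$ and $D=-i\nabla$. For a straight wall we treat two cases together.

- **Plane.** Here $\mathcal X=\mathcal E=\mathbb R^2$, $\mathcal B=[-\pi,\pi]^2$, and $N_h=h$.
- **Cylinder** (periodic walls). Functions satisfy $u(x+\ell\tau)=e^{i\ell M\cdot\tau}u(x)$ and are integrated over $\mathcal X=\mathbb R^2/\mathbb Z\ell\tau$. Here $\mathcal E=\mathbb Rn$, $\mathcal B=[-\pi\ell,\pi\ell]n$, and $N_h=(h/\ell)^{1/2}$.

Write
$$\mathcal L(k)=h^{-2}e^{-ihk\tau\cdot x}(L_\delta-\lambda_*)e^{ihk\tau\cdot x}=\mathcal L_0(k)+\mathcal W(k),$$
where $\mathcal W$ is the term containing $\tilde B$. On $L^2(\mathcal E;\mathbb C^2)$, with domain $H^2$, define
$$H(k)=Q(D+k\tau)+w,\qquad w=m\operatorname{sgn}(n\cdot X)\sigma_2 .$$

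**Proposition 4.** Fix $K$. For small $h$ there is an isometry $\mathcal U$, independent of $k$, such that for $|k|\le K$ and $j=0,1$,
$$\Big\|\partial_k^j\Big[(\mathcal L(k)-i)^{-1}-\mathcal U(H(k)-i)^{-1}\mathcal U^*\Big]\Big\|\le C(1+R)h. \tag{2}$$
In the plane, $C$ and the threshold for $h$ depend only on the crystal and $K$. The estimate also holds for $\tilde B\equiv\pm B$, with $w=\pm m\sigma_2$ and $R=0$.

**Proof.** The Bloch transform identifies $H^1(\mathcal X)$ with $L^2(\mathcal B;V)$. It turns $\mathcal L_0(k)$ into $h^{-2}T(h\xi+hk\tau)$, with $h\xi\in\mathcal B$. Extend functions on $\mathcal E$ constantly along $\mathcal E^\perp$, and set
$$\mathcal J\psi=N_h\sum_j\big(1_{\mathcal B}(hD)\psi_j\big)(hx)\,v_j(x).$$
Fibrewise this map is $\Phi$. It is therefore a partial isometry in $L^2$, and is uniformly bounded from $L^2$ to $H^1$.

Let $G_0,G,g_0,g$ be the resolvents at $i$ of $\mathcal L_0$, $\mathcal L$, $Q(D+k\tau)$ and $H$, respectively.

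*Step 1: the unperturbed resolvent.* For small complex $p,z$, the Schur complement formula gives, in $\mathcal B(V^*,V)$,
$$(T(p)-z)^{-1}=O(1)+(\Phi+O(|p|))\big[Q(p)-z+O(|p|^3+|z||p|^2)\big]^{-1}(\Phi^*+O(|p|)), \tag{3}$$
whenever the bracket is invertible.

Take $p=h(\xi+k\tau)$ and $z=ih^2$, with $k$ in a fixed thin complex neighbourhood of $[-K,K]$. There $(Q(\xi+k\tau)-i)^{-1}=O(\langle\xi\rangle^{-2})$. The bracket in (3) equals
$$h^2\big[Q(\xi+k\tau)-i+O(h\langle\xi\rangle^3)\big].$$
For $|h\xi|\le p_0$ with $p_0$ small, a Neumann series yields
$$h^2(T(p)-ih^2)^{-1}=\Phi(Q(\xi+k\tau)-i)^{-1}\Phi^*+O(h).$$
On the rest of $\mathcal B$, both resolvent terms are $O(h^2)$ by (H2). Thus
$$\mathcal R_1:=G_0-\mathcal Jg_0\mathcal J^*=O(h):H^{-1}\to H^1.$$
Cauchy's estimate gives the same bound for $\partial_k\mathcal R_1$.

*Step 2: averaging the wall.* We claim that
$$\mathcal R_2:=\mathcal J^*\mathcal W\mathcal J-w=O((1+R)h):H^2\to H^{-2},$$
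together with its $k$-derivative. Since $\partial_k\mathcal W=O(h):H^1\to H^{-1}$, it suffices to take $k=0$.

Let $\phi,\psi$ lie in the unit ball of $H^2$. At a cost $O(h^2)$, we may assume that their Fourier transforms are supported in $\mathcal B/h$. A derivative falling on an envelope produces a factor $h$, so
$$\langle\mathcal J\phi,\mathcal W\mathcal J\psi\rangle=\sum_{i,j}\int_{\mathcal X}F_{ij}\,\tilde B\nabla v_j\cdot\nabla v_i+O(h),\qquad F_{ij}=N_h^2(\bar\phi_i\psi_j)(hx).$$
We have $\|\nabla F_{ij}\|_{L^1}+\|\nabla^2F_{ij}\|_{L^1}\le Ch$. By Poincaré's inequality and $W^{2,1}(\square)\subset L^\infty(\square)$, the oscillations of $F_{ij}$ over all lattice cells sum to $O(h)$. Also,
$$\int_{|n\cdot x|\le R+2}|F_{ij}|\le2(R+2)\|\nabla F_{ij}\|_{L^1}.$$
Hence the cells meeting the strip $|n\cdot x|\le R$ contribute $O((1+R)h)$. On each other cell, replace $F_{ij}$ by its mean and use
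$$\int_\square B\nabla v_j\cdot\nabla v_i=m(\sigma_2)_{ij}.$$
This proves the claim.

*Step 3: the perturbed resolvent.* For real $k$, the spectral theorem bounds $G:H^{-1}\to H^1$ uniformly, because $h^2(1+\lambda)/|\lambda-\lambda_*-ih^2|\le C$ for $\lambda\geq0$. The derivative
$$G'=(1-G\mathcal W)G_0'(1-\mathcal WG)-G\mathcal W'G$$
is then uniformly bounded too.

Since $g+g_0wg=g_0$, we have
$$(1+G_0\mathcal W)\mathcal Jg\mathcal J^*=G_0-\mathcal R_1+\mathcal Jg_0\mathcal R_2g\mathcal J^*+\mathcal R_1\mathcal W\mathcal Jg\mathcal J^*.$$
Multiply on the left by $1-G\mathcal W=(1+G_0\mathcal W)^{-1}$. The maps $g:L^2\to H^2$ and $g_0:H^{-2}\to L^2$ are bounded together with their $k$-derivatives. This gives (2) with $\mathcal J$ in place of $\mathcal U$.

Finally, the range of $\mathcal J$ has infinite codimension, so $\mathcal J$ extends from its initial space to an isometry $\mathcal U$. This costs $O(h^2)$, since $1-1_{\mathcal B}(hD)=O(h^2):H^2\to L^2$. The proof for $\tilde B\equiv\pm B$ is the same. ∎

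## 3. The effective operator along a lattice axis

On $L^2(\mathbb R;\mathbb C^2)$, with $D=-i\,d/dX$, let
$$H_n(k)=Q(Dn+k\tau)+m\operatorname{sgn}(X)\sigma_2 .$$
Suppose that the real quartic $\det(Q(\xi n+k\tau)+m\sigma_2-E)$ has no real zero $\xi$. Then $E$ is outside the essential spectrum. On $X>0$, this quartic in $D$ annihilates any eigenfunction $\psi$. Square integrability gives
$$(D^2-\Sigma D+\Pi)\psi=0\qquad(X>0), \tag{4}$$
where $\xi^2-\Sigma\xi+\Pi$ is the factor with both zeros in the upper half-plane.

**Proposition 5.** The spectrum of $H_{e_1}(k)$ in $\mathcal O$ is $\mathcal S_1\cup\mathcal S_2$. These curves are disjoint analytic graphs of simple eigenvalues.

**Proof.** Put $F=bk^2+E$, $G=ak^2-E$ and $\psi=(u,iv)$. On $X>0$ the eigenvalue equations are
$$-au''-Fu+ckv'+mv=0,\qquad bv''+Gv-cku'+mu=0. \tag{5}$$
The operator preserves two sectors: $u$ odd with $v$ even, and $u$ even with $v$ odd. The substitution
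$$(u,v,a,b,k,E)\mapsto(v,-u,b,a,-k,-E)$$
exchanges them. So it suffices to treat the first sector, where $u(0)=v'(0)=0$.

The quartic is even, so (4) reads $\psi''+S\psi'+P\psi=0$ with $S,P>0$. The left sides of (5) then solve this second-order equation too. They vanish identically exactly when they and their derivatives vanish at $0$. With $v(0)=v_0$ and $u'(0)=-\gamma$, these four conditions are
$$aS\gamma=mv_0,\qquad (bP-G)v_0=ck\gamma,$$
$$(aS^2-aP+F)\gamma=ckPv_0,\qquad bSPv_0=(ckS+m)\gamma .$$
A nonzero solution has $v_0\ne0$, so we normalize $v_0=1$. The conditions become
$$S=\frac m{a\gamma},\qquad G=a\gamma^2,\qquad bP=\gamma(a\gamma+ck),\qquad\frac{m^2}{a\gamma^2}+F=\frac{(a\gamma+ck)^2}b. \tag{6}$$

Put $s=k/\gamma$. Then $E=a\gamma^2(s^2-1)$ and $bm^2=a\gamma^4W(s)$. The inequalities $S,P>0$ mean $\gamma>0$ and $a+cs>0$. This is (1).

Conversely, each point of (1) defines $S,P>0$ through (6), and hence an eigenfunction. Since $u(0)=0\ne u'(0)$, the function $u$ is not a single exponential. So the corresponding quadratic and its conjugate both divide the quartic, and $(k,E)\in\mathcal O$.

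The admissible $s$ form an interval $(s_-,s_+)$. Indeed, $W'>0$ on $[-a/c,0]$, and $W/s^2$ decreases for $s>0$. From $W(\pm1)=(a\pm c)^2-b^2$ and $a-c<b<a+c$, we get $-1<s_-<0$ and $s_+>1$. The derivative $dk/ds$ has the sign of
$$4W-sW'=2\big(W+ab+a(a+cs)\big)>0.$$
Thus $\mathcal S_1$ is an analytic graph.

Finally, (6) gives $abP=(m/S)(m/S+ck)$ on $\mathcal S_1$. On $\mathcal S_2$ the same relation holds with $-k$. Since $(k,E)$ determines $S$ and $P$, a common point would have $k=0$. But
$$E_1(0)=-m\sqrt{b/(a+b)}<0<m\sqrt{a/(a+b)}=E_2(0).\qquad∎$$

**Lemma 6.** Let $a=b$. If $c>c_*a$, then $E_j'>0$ everywhere, and the range of each $E_j$ contains $(-m,m)$. If $c<c_*a$, then $E_1'<0$ at some point where $|E_1|<m$.

**Proof.** By scaling, take $a=b=1$. By symmetry it suffices to treat $E_1$. Its slope has the sign of
$$\Theta(s)=2sW+\tfrac12(1-s^2)W'=(c^2-2)s^3+3cs^2+(c^2+2)s+c .$$
The discriminant of this cubic is
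$$-4(c^2-4)^2(c^4+3c^2-1).$$

Clearly $\Theta>0$ on $[0,1]$. It is also positive on $(1,s_+)$, because $sW'<2W$ there. At the left endpoint, either $W(s_-)=0<W'(s_-)$, or $s_-=-1/c$ and $\Theta(s_-)=2/c^3$. In both cases $\Theta(s_-)>0$.

Let $c>c_*$. A zero in $(s_-,0)$ would force two zeros there, counted with multiplicity. All zeros would then be real, and the discriminant nonnegative. This leaves only $c=2$, where $\Theta=2(s+1)^3>0$ on $(s_-,0)$. Hence $E_1'>0$.

As $s\to s_+$ we have $E\to+\infty$. As $s\to s_-$, either $E\to-\infty$, or
$$E\to-m(1-s_-^2)/\sqrt{1-2s_-^2}\le-m.$$
This proves the claim about the range.

Now let $c<c_*$. There are three distinct real zeros, and exactly one is positive by Descartes' rule. So $\Theta(s)<0$ for some $s<0$. For $s\le-1$ we have $\Theta(s)\ge-2c^2|s|+3cs^2+c>0$. Thus $s\in(-1,0)$, and $1+cs>0$. The inequality $\Theta(s)<0$ reads
$$2|s|W>(1-s^2)\big(c(1+cs)+2|s|\big).$$
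Therefore $W>1-s^2$, so $s$ is admissible and $|E|<m$. ∎

## 4. The effective operator in an arbitrary direction

For general $n$ there is no parity decomposition. Nevertheless, the problem at $E=0$ can be solved exactly.

**Proposition 7.** There is $e_0>0$, with $[-2e_0,2e_0]\subset\mathcal I$, such that the following holds for every unit vector $n$ and every $|E|\le2e_0$. There are exactly two $k$ with $E\in\sigma(H_n(k))$. At both, the eigenvalue is simple and has positive slope.

**Proof.** It suffices to treat $E=0$. Indeed, $\|Q(p)^{-1}\|\le C|p|^{-2}$ excludes large $k$. The implicit function theorem and compactness in $(n,k)$ then give $e_0$.

At $k=0$, a rotation of $\mathbb C^2$ diagonalizes $Q(n)$ and commutes with $\sigma_2$. The values $E_j(0)$ found in Section 3 then show that $0$ is not an eigenvalue. So let $k\ne0$.

The antilinear involution $\psi\mapsto\overline{\psi(-X)}$ commutes with $H_n(k)$, so the kernel is spanned by its fixed vectors. These correspond exactly to decaying solutions on $X>0$ for which
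$$x=\psi(0)\quad\text{and}\quad y=D\psi(0)$$
are real. Let $\psi\ne0$ be such a solution, and write $Q(\xi n+k\tau)=Q_2\xi^2+Q_1k\xi+Q_0k^2$.

*Step 1: conservation laws.* For two solutions on $X>0$, the Wronskian
$$(D\phi)^*Q_2\psi+\phi^*Q_2D\psi+k\phi^*Q_1\psi$$
is constant. It vanishes if both decay. Apply this to the pairs $(\psi,\psi)$, $(\psi,D\psi)$ and $(D\psi,D\psi)$, using
$$Q_2D^2\psi(0+)=-kQ_1y-k^2Q_0x-imJx.$$
We obtain
$$2x^TQ_2y+kx^TQ_1x=0,\qquad y^TQ_2y=k^2x^TQ_0x,\qquad y^TQ_1y+2ky^TQ_0x=0. \tag{7}$$

The vectors $x,y$ are linearly independent. To see this, use (4) and take the imaginary part of the equation at $0+$:
$$Q_2(\operatorname{Im}\Sigma\,y-\operatorname{Im}\Pi\,x)=-mJx.$$
If $x=0$, then $y=0$, which is impossible. If $y$ is a multiple of $x\ne0$, then $x^TQ_2x=0$, and (7) gives $x^TQ(p)x=0$ for every $p$. This is also impossible, because $a,b,c>0$.

*Step 2: a degenerate quadratic form.* On real matrices $F=f_0I_2+f_1\sigma_1+f_2J+f_3\sigma_3$, define
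$$\begin{aligned}\mathfrak q_\nu(F)&=a(F_{11}^2+F_{22}^2)-b(F_{12}^2+F_{21}^2)+c(F_{11}F_{22}+F_{12}F_{21})+\nu\det F\\
&=(2a+c+\nu)f_0^2+(\nu-2b-c)f_2^2+(c-2b-\nu)f_1^2+(2a-c-\nu)f_3^2.\end{aligned}$$
We use the same symbol for the associated symmetric bilinear form, extended complex bilinearly. It satisfies $\mathfrak q_\nu(zp^T,z'p^T)=z^TQ(p)z'$. Moreover $\mathfrak q_0(zp^T,z'q^T)=z^TQ(p,q)z'$, where $Q(p,q)$ is the polarization of $Q$.

Let $F=yn^T+kx\tau^T$, which is invertible by Step 1. The identities (7) say that $\mathfrak q_0(\cdot,F)$ annihilates
$$xn^T,\qquad yn^T-kx\tau^T,\qquad y\tau^T.$$
These matrices span the kernel of the differential of $\det$ at $F$. Hence $F\in\ker\mathfrak q_\nu$ for some real $\nu$.

The degenerate values of $\nu$ are $-2a-c$ and $2b+c$, together with $c-2b$ and $2a-c$. The last two lie strictly between the first two. After multiplying $\psi$ by a real constant, we therefore have $F=kO$, where $O$ is $I_2$, $J$ or a reflection.

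Replace $\psi$ by $O^T\psi$. This replaces $\mathfrak q_\nu$ by $\mathfrak q=\mathfrak q_\nu(O\,\cdot)$ and $m$ by $m\det O$. It also gives $x=\tau$ and $y=kn$. Put
$$S_1=\tau n^T+n\tau^T,\qquad S_2=nn^T-\tau\tau^T,\qquad N_{ij}=\mathfrak q(S_i,S_j),\qquad\varrho=-\mathfrak q(J).$$
Then $I_2\in\ker\mathfrak q$ and $\mathfrak q(J,S_i)=0$. The diagonal expression for $\mathfrak q_\nu$ gives:

| $O$ | $\varrho$ | eigenvalues of $N$ |
|---|---|---|
| $I_2$ | $2(a+b+c)$ | $4a$ and $2(a-b+c)$ |
| $J$ | $-2(a+b+c)$ | $-4b$ and $-2(b-a+c)$ |
| a reflection | not needed | one positive, one negative |

In the first two rows, the eigenvalues of $N/\varrho$ lie in $(0,1)$.

*Step 3: solving the equation.* Write $\Sigma=k\sigma$, $\Pi=k^2\varpi$ and $\mu=2m\det O/k^2$. Let $\phi$ be the scalar solution of (4) with $\phi(0)=0$ and $D\phi(0)=1$. Then
$$\psi=kn\,\phi+\tau(D-\Sigma)\phi, \tag{8}$$
and
$$\Psi:=(D\psi)n^T+k\psi\tau^T=kI_2D\phi+k^2Z\phi,$$
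where
$$2Z=(1-\varpi)S_1+\sigma S_2-(1+\varpi)J-\sigma I_2.$$
The eigenvalue equation says that, for all $z\in\mathbb R^2$,
$$\mathfrak q(zn^T,D\Psi)+k\,\mathfrak q(z\tau^T,\Psi)+\tfrac i2k^2\mu\,z^TJ\psi=0 .$$
Comparing the coefficients of $D\phi$ and $\phi$, this becomes
$$\mathfrak q(zn^T,2Z)=i\mu\,z\cdot n,\qquad \mathfrak q(z\tau^T,2Z)=-i\mu\,z\cdot(\tau+\sigma n).$$
Equivalently,
$$N_{11}(1-\varpi)+N_{12}\sigma=-i\mu\sigma,\qquad N_{12}(1-\varpi)+N_{22}\sigma=2i\mu,\qquad\varrho(1+\varpi)=i\mu\sigma. \tag{9}$$

Since $\sigma\ne0$, we have $\varrho\neq0$. Eliminating $\varpi$ leaves two linear equations for $\sigma$. The first equation and their compatibility condition are
$$\sigma\big(N_{12}+i\mu(1-N_{11}/\varrho)\big)=-2N_{11},\qquad\mu^2(1-N_{11}/\varrho)=\det N. \tag{10}$$

Let $\zeta_1,\zeta_2$ be the zeros of $\zeta^2-\sigma\zeta+\varpi$. Adding the first and third equations in (9) gives
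$$(\varrho-N_{11})\zeta_1\zeta_2+N_{12}(\zeta_1+\zeta_2)+\varrho+N_{11}=0.$$
If $\zeta_1$ is not real, it follows that
$$\operatorname{Im}\zeta_2=\frac{\varrho^2-N_{11}^2-N_{12}^2}{|(\varrho-N_{11})\zeta_1+N_{12}|^2}\operatorname{Im}\zeta_1. \tag{11}$$
The denominator is nonzero because $\varrho\ne0$.

Decay requires both zeros to lie in the same open half-plane. By (11), $|N_{11}|<|\varrho|$. By (10), $\det N>0$. This excludes reflections.

For $O=I_2$ or $O=J$, the second equation in (10) determines $\mu>0$, and hence $|k|$. Then (9) has a unique solution $(\sigma,\varpi)$, and $\operatorname{Im}\sigma$ has the sign of $\varrho$. Since $\|N\|<|\varrho|$, (11) shows that both $\operatorname{Im}\zeta_j$ have this sign. So (8) decays exactly when $k\varrho>0$.

There is therefore exactly one solution with $k>0$ and one with $k<0$. Each kernel is one-dimensional.

*Step 4: the slope.* By dilation, the simple eigenvalue satisfies $k\partial_kE+2m\partial_mE=2E$. Since $\phi(0)=0$, the integral $\int_0^\infty\bar\phi D\phi$ is real. So (8) gives
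$$\|\psi\|^2\,\partial_mE=2\int_0^\infty\psi^*iJ\psi=-4k\operatorname{Im}\Sigma\int_0^\infty|\phi|^2 .$$
At $E=0$ we conclude that
$$\partial_kE=8m\operatorname{Im}\Sigma\;\|\psi\|^{-2}\int_0^\infty|\phi|^2>0.\qquad∎$$

## 5. Proof of Theorem 1

Work on the cylinder. There $\mathcal L(k)$ is unitarily equivalent to $\delta^{-1}(L_\delta[k]-\lambda_*)$, and $H(k)=H_n(k)$.

*Large $k$.* For bounded real $p$, (3) and (H2) give
$$\|T(p)^{-1}\|\le C\operatorname{dist}(p,2\pi\mathbb Z^2)^{-2}.$$
If $p\cdot\tau=hk$ and $|hk|\le\pi/\ell$, this distance is at least $h|k|$. Hence $\|\mathcal L_0(k)^{-1}\|_{H^{-1}\to H^1}\le Ck^{-2}$. Since $\mathcal W$ is uniformly bounded, there is $K$, independent of $h$, such that $\mathcal L(k)$ has no spectrum in $[-m,m]$ for $|k|\ge K$.

*Bounded $k$.* The two operators compared in (2) are normal. So, on bounded sets, the spectra of $\mathcal L(k)$ and $H_n(k)$ lie within $O(h)$ of each other. The Riesz projections of the two resolvents around a simple isolated eigenvalue also differ by $O(h)$.

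Each compact arc $E(k)$ of simple isolated eigenvalues of $H_n(k)$ therefore produces exactly one nearby arc $E^\delta(k)$ of simple eigenvalues. It is analytic by analytic perturbation theory. If $P$ is its rank-one projection, then
$$\partial_k(E^\delta-i)^{-1}=\operatorname{tr}\big(P\,\partial_k(\mathcal L(k)-i)^{-1}\big).$$
The same formula holds for $E$. The case $j=1$ of (2) gives $\|E^\delta-E\|_{C^1}=O(h)$.

In particular, nonzero slopes keep their sign, and each transversal crossing of an energy level persists as exactly one crossing. Parts (a), (b) and (c) now follow from Proposition 5, Proposition 7 and Lemma 6, respectively. ∎

## 6. Proof of Theorem 2

We use a positive commutator with the coordinate along the interface. This idea was used for quantum Hall edges in [DP, FGW].

### 6.1 Two consequences of a positive commutator

Let $\mathsf H=-\tilde\varepsilon^{-1}\nabla\cdot\tilde A\nabla$ be any of our operators. Let $Y$ be a smooth real function with bounded gradient. The forms of $e^{-ikY}\mathsf He^{ikY}$ are polynomial in $k$ on $H^1$, so the resolvent is smooth in $k$ in norm. The form of $i[\mathsf H,Y]$ is
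$$\mathfrak c[u]=2\operatorname{Im}\int\bar u\,\tilde A\nabla u\cdot\nabla Y .$$
Suppose that, on a bounded open interval $U\subset(0,\infty)$,
$$1_U(\mathsf H)\,i[\mathsf H,Y]\,1_U(\mathsf H)\ge\alpha1_U(\mathsf H)+\mathsf K,\qquad\alpha>0,\quad\mathsf K\text{ compact}. \tag{12}$$

**Mourre's theorem** [M; ABG, Chapter 7] then gives the following. There is no singular continuous spectrum in $U$. Compact subintervals contain finitely many eigenvalues, counted with multiplicity, and there are none if $\mathsf K=0$. Near any $\lambda\in U$ that is not an eigenvalue, (12) holds with $\mathsf K=0$ and $\alpha/2$ in place of $\alpha$.

**Minimal velocity.** Let $u$ have spectral support sufficiently close to such a $\lambda$. Put $u_t=e^{-it\sqrt{\mathsf H}}u$ and $\mathsf v=\alpha/(16\sqrt\lambda)$. Then
$$\|1_{\{\pm Y\le\mathsf v|t|\}}u_t\|\to0\qquad(t\to\pm\infty). \tag{13}$$

We recall the argument of [HSS]. Let $\Omega=\omega(\mathsf H)$, where $\omega\in C_c^\infty$ is real and equals the square root near $\lambda$. Its first two commutators with $Y$ are bounded. Restricted to a spectral interval of length $\epsilon$ around $\lambda$, Duhamel's formula gives
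$$i[\Omega,Y]=\omega'(\lambda)\,i[\mathsf H,Y]+O(\epsilon).$$
Thus $f\,i[\Omega,Y]f\ge2\mathsf vf^2$ for a smooth cutoff $f=f(\mathsf H)$ with $fu=u$.

Choose $F$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$, with $F'=-F_1^2$ and $F_1\in C_c^\infty$. Evaluate $F$ and $F_1$ at $1+(Y-2\mathsf vt)/s$, where $s$ is large. The commutator expansion and $[f,F_1]=O(s^{-1})$ give
$$\frac d{dt}\langle u_t,Fu_t\rangle=-s^{-1}\langle F_1u_t,(i[\Omega,Y]-2\mathsf v)F_1u_t\rangle+O(s^{-2})\le Cs^{-2}.$$
Integrating up to $t=s^{3/2}$ yields
$$\|1_{\{Y\le2\mathsf vt-2t^{2/3}\}}u_t\|^2\le\|1_{\{Y\le-t^{2/3}\}}u\|^2+Ct^{-1/3}.$$
This proves (13) for $t\to+\infty$. For $t\to-\infty$, replace $(\Omega,Y)$ by $(-\Omega,-Y)$.

### 6.2 Straight walls

Choose a compact interval $I'\subset\mathcal I$ whose interior contains $I\cup\{0\}$, and on which the effective eigenvalues are simple with positive slope. Proposition 7 provides $I'$ for all directions. For the last assertion of the theorem, use Lemma 6 and rotation by $\pi/2$. Let $\Delta'$ be $\lambda_*+\delta I''$, where $I''$ is an open interval containing $I\cup\{0\}$, with closure inside the interior of $I'$.

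By compactness, the effective slopes in $I'$ are at least some $2\theta>0$, and distinct eigenvalues in one fibre are uniformly separated. These bounds are uniform over the directions under consideration.

In the plane, $H(0)=\int^\oplus H_n(k)\,dk$. So for real $f\in C_c^\infty(I')$ with sufficiently short support,
$$f(H(0))\big(H'(0)-2\theta\big)f(H(0))\ge0.$$
Put $f_1(E)=(E-i)f(E)$. Then
$$f(\mathcal L)\mathcal L'f(\mathcal L)=-f_1(\mathcal L)\,\partial_k(\mathcal L-i)^{-1}f_1(\mathcal L),$$
and the same identity holds for $H$.

By (2) and Stone–Weierstrass, $f_1(\mathcal L)-\mathcal Uf_1(H)\mathcal U^*$ tends to zero as $(1+R)h\to0$, uniformly in the wall. The same holds for $f$. Using also the case $j=1$ of (2), we get
$$f(\mathcal L)(\mathcal L'-2\theta)f(\mathcal L)\ge-\theta$$
at $k=0$, once $\delta_0$ and $\rho_0$ are small.

Cover $\overline{I''}$ by finitely many intervals on each of which some such $f$ equals $1$. Near every point of $\Delta'$, we obtain (12) for $L_\delta$ with
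$$Y=\tau\cdot x,\qquad\alpha=\theta h,\qquad\mathsf K=0. \tag{14}$$
Proposition 4 also shows that the two bulk operators have no spectrum in $\Delta'$.

We next show that $\Delta'\subset\sigma(L_\delta)$. Since $0\in\sigma(H(0))$, the spectrum meets $\Delta'$ by (2). Suppose that $\lambda\in\Delta'$ is in the spectrum and $(\lambda,\lambda+2d)$ is a gap. Then
$$e^{-ikY}(L_\delta-\lambda-d)^{-1}e^{ikY}\ge-d^{-1}\quad\text{for all }k.$$
Test this on unit vectors whose spectral supports shrink to $\lambda$. By (14), the upper limit of the expectations is at most
$$-d^{-1}-k\alpha d^{-2}+O(k^2).$$
For small $k>0$ this is a contradiction. The other type of gap edge is excluded in the same way.

### 6.3 Corners and defects

Choose a smooth partition of unity
$$\chi_0^2+\chi_+^2+\chi_-^2+\chi_{\rm l}^2+\chi_{\rm r}^2=1$$
with the following properties.

- $\chi_0$ has compact support.
- The other functions are homogeneous of degree zero for large $|x|$, and vanish on a large ball containing the defect.
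- $\chi_\pm$ is supported in a narrow subcone of $\mathcal C_\pm$, and equals $1$ far out in a smaller cone around $\pm\tau_\pm$.
- On $\operatorname{supp}\chi_\pm$, the coefficients of $\tilde L$ agree with those of a straight-wall operator $L_\pm$ of width $R$.
- On the supports of $\chi_{\rm l}$ and $\chi_{\rm r}$, they agree with those of the bulk operators $L_{\rm l}$ and $L_{\rm r}$.

Choose $Y$ with bounded gradient and $Y=\tau_\pm\cdot x$ near $\operatorname{supp}\chi_\pm$.

For $j\ne0$, the form of $\chi_j\tilde L-L_j\chi_j$ is
$$\int\big(\bar v\,\tilde A\nabla u\cdot\nabla\chi_j-u\,\tilde A\nabla\chi_j\cdot\nabla\bar v\big).$$
It is compact from $H^1$ to $H^{-1}$ by Rellich's theorem, since $\nabla\chi_j\to0$ at infinity. The resolvent identity shows that
$$\chi_jf(\tilde L)-f(L_j)\chi_j:L^2\to H^1\quad\text{is compact} \tag{15}$$
for $f(\lambda)=(\lambda+1)^{-1}$. To extend this to $f\in C_c$, approximate $(\lambda+1)f(\lambda)$ uniformly by polynomials in $(\lambda+1)^{-1}$.

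If $f$ is supported in $\Delta'$, it follows that $\chi_{\rm l}f(\tilde L)$ and $\chi_{\rm r}f(\tilde L)$ are compact on $L^2$. So is $\chi_0f(\tilde L)$.

Since $\sum\chi_j\nabla\chi_j=0$, we have the exact identity $\mathfrak c[u]=\sum_j\mathfrak c[\chi_ju]$. Apply it to $f(\tilde L)u$, where $f$ has short support in $\Delta'$. The terms $j=0,{\rm l},{\rm r}$ are compact forms, because $\mathfrak c$ contains an undifferentiated factor. For $j=\pm$, use (14) and (15). We obtain
$$f(\tilde L)\,i[\tilde L,Y]\,f(\tilde L)\ge\theta h\,f(\tilde L)^2+\text{compact}.$$
Mourre's theorem gives all of (a) except the inclusion $\Delta\subset\sigma_{\rm ac}(\tilde L)$.

Let $u$ be as in (b). Then $u_t$ tends weakly to zero, so $\chi_ju_t\to0$ for $j=0,{\rm l},{\rm r}$. By linearity and density, (13) holds for $u$ with $\mathsf v=c_0h$, where $c_0$ depends only on $\theta$ and $\lambda_*$. On $\operatorname{supp}\chi_\pm$ we have $0<\pm Y\le|x|$. This proves (b).

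Finally, suppose that $f(\tilde L)=0$ for some nonzero real $f\in C_c(\Delta')$. By (15), $\chi_+f(L_+)$ is compact. Hence $\chi_+e^{-it\sqrt{L_+}}f(L_+)\to0$ strongly. But $f(L_+)\ne0$ by Section 6.2. This contradicts the propagation statement just proved, which applies to $L_+$ throughout $\Delta'$.

So $\Delta'\subset\sigma(\tilde L)$. The singular spectrum there is locally finite, and therefore $\Delta\subset\sigma_{\rm ac}(\tilde L)$. ∎

## 7. Proof of Theorem 3

We reduce the Bloch problem over the whole Brillouin zone to a $5\times5$ matrix, and show that its limiting determinant is positive.

### 7.1 A five-dimensional reduction

Expand $u\in V$ as $\sum u_ge^{i\pi g\cdot x}$ over $g\in(2\mathbb Z+1)^2$. A primed sum omits the four indices with $|g|^2=2$, so it runs over $|g|^2\ge10$.

Let $\mathbb D$ be the disc of radius $r$ about $0$, and let $\langle u\rangle$ denote the mean over $\mathbb D$. In terms of the Bessel function $\mathrm J_1$,
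$$j_g:=\langle e^{i\pi g\cdot x}\rangle=\frac{2\mathrm J_1(\pi r|g|)}{\pi r|g|}.$$
Thus $j_g=1+O(r^2|g|^2)$ and $|j_g|\le C(1+r|g|)^{-3/2}$.

For $p\in[-1,1]^2$ and small $e$, put
$$d_g=(g+p)^2-2-e,\qquad\Lambda(p,e)={\sum}'\frac{j_g^2}{d_g},\qquad\frac1\gamma=\Lambda(0,0)+\frac12.$$
Then $\gamma^{-1}=\frac\pi2|\log r|+O(1)$. Consider the form
$$\mathfrak s(p,e)[u]=\sum d_g|u_g|^2-\gamma\langle|u|^2\rangle .$$
It is the form of $\pi^{-2}T(\pi p)$ when
$$\lambda_*=\pi^2(2+e),\qquad\eta=\frac\gamma{(2+e)\pi r^2}. \tag{16}$$

By Poincaré's inequality,
$$\gamma\langle|u|^2\rangle=\gamma|\langle u\rangle|^2+\mathfrak r[u],\qquad0\le\mathfrak r[u]\le C\gamma\|\nabla u\|^2_{L^2(\mathbb D)}.$$
Since $d_g\ge C^{-1}|g|^2$ for $|g|^2\ge10$, the form $\mathfrak s$ is uniformly coercive, for small $r$, on
$$V_0=\{u:\ u_g=0\text{ for }|g|^2=2,\ \langle u\rangle=0\}.$$
On $V/V_0$ use the coordinates $(z_0,z_1,z_2,z_3,\mu)$ defined by
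$$u_g=\tfrac12(z_0+g_1z_1+g_2z_2+g_1g_2z_3)\quad(|g|^2=2),\qquad\mu=\gamma{\sum}'j_gu_g.$$
Let $\mathcal F_r(p,e)$ be the minimum of $\mathfrak s$ with these coordinates fixed. This Schur complement has the same nullity and negative index as $\mathfrak s$.

If $\mathfrak r$ is omitted, the minimizer has $u_g=\mu j_g/(\gamma\Lambda d_g)$ for $|g|^2\ge10$. The minimum is then
$$\sum_{|g|^2=2}d_g|u_g|^2-4j_{(1,1)}\operatorname{Re}(\bar\mu z_0)-4\gamma j_{(1,1)}^2|z_0|^2+\frac{\gamma^{-1}-\Lambda}{\gamma\Lambda}|\mu|^2.$$
By dominated convergence, as $r\to0$,
$$\Lambda(p,e)-\Lambda(0,0)\to\varphi(p,e):={\sum}'\Big(\frac1{d_g}-\frac1{|g|^2-2}\Big),\qquad\gamma\Lambda\to1.$$

The gradient of this minimizer has $L^2(\mathbb D)$ norm at most $C(|z|+|\mu|)$, because $r\sum'|j_g|/|g|\le C$. By coercivity on $V_0$, restoring $\mathfrak r$ changes the Schur complement by $O(\gamma)$. Therefore $\mathcal F_r\to\mathcal F_0$, where
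$$\begin{aligned}\mathcal F_0={}&(|p|^2-e)|z|^2+(\tfrac12-\varphi)|\mu|^2\\&+4\operatorname{Re}\big[\bar z_0(p_1z_1+p_2z_2)+\bar z_3(p_2z_1+p_1z_2)-\bar\mu z_0\big].\end{aligned} \tag{17}$$

The Schur complements extend holomorphically to a fixed complex neighbourhood of $[-1,1]^2\times\{0\}$. The same bounds hold there, since $\operatorname{Re}d_g\ge C^{-1}|g|^2$ in the primed range. So the convergence is uniform together with all derivatives in $(p,e)$.

### 7.2 Verification of (H1) and (H3)

By $C_{4v}$ symmetry, $\mathcal F_r(0,e)$ splits into three blocks:

- a block on $(z_0,\mu)$, tending to $\begin{pmatrix}-e&-2\\-2&1/2\end{pmatrix}$;
- a scalar block $f_r(e)I_2$ on $(z_1,z_2)$, with $f_r(e)\to-e$;
- a scalar $\tilde f_r(e)$ on $z_3$, with $\tilde f_r(e)\to-e$.

Choose $e_r\to0$ with $f_r(e_r)=0$, and define $\lambda_*$ and $\eta$ by (16) with $e=e_r$. This gives the stated asymptotics of $\eta$.

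The trial function $u_1=2\sin\pi x_1\cos\pi x_2$ gives $f_r(e)\le-e-\gamma r^2$. Hence $e_r\le-\gamma r^2$.

For $u_3=2\sin\pi x_1\sin\pi x_2$ and $w\in V_0$, use $\mathfrak r[u_3+w]\le2\mathfrak r[u_3]+2\mathfrak r[w]$, and absorb the last term by coercivity. This gives $\tilde f_r(e)\ge-e-C\gamma r^4$. Consequently
$$0<\tilde f_r(e_r)\to0 .$$

So $T_0$ has one negative direction and a two-dimensional kernel carrying the standard representation. This is (H1), for the second and third bands.

Up to normalization, $v_1=u_1+w_1$, where $w_1\in V_0$ solves $\mathfrak s(w_1,\cdot)=\mathfrak r(u_1,\cdot)$ on $V_0$. Hence $\|w_1\|_{H^1}\le C\gamma r=o(r)$. The function $v_2$ is obtained by exchanging the coordinates. Up to a positive normalization factor,
$$\int_{\mathbb D}\det(\nabla v_1,\nabla v_2)=(4\pi^2+o(1))\pi r^2.$$
This proves (H3).

### 7.3 Verification of (H2)

Write $p=s\omega$ with $s\geq0$ and $|\omega|=1$. For $s>0$, let $\widetilde{\mathcal F}_r(s,\omega)$ be $\mathcal F_r(p,e_r)$ with $(z_1,z_2)$ replaced by $(z_1,z_2)/s$. Define $\widetilde{\mathcal F}_0$ in the same way from $\mathcal F_0(p,0)$.

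By inversion symmetry, the $(z_1,z_2)$ block of $\mathcal F_r$ is even in $p$, and its coupling to the other variables is odd. That block vanishes at $p=0$. Convergence of derivatives therefore shows that $\widetilde{\mathcal F}_r$ extends continuously to $s=0$ and converges uniformly to $\widetilde{\mathcal F}_0$.

Put
$$\rho=|p|^2\in[0,2],\qquad\sigma=2\omega_1\omega_2,\qquad\mathcal D=(4-\rho)^2-16\sigma^2.$$
For the four indices with $|g|^2=2$, at $e=0$, we have $\prod d_g=\rho^2\mathcal D$ and $\sum d_g^{-1}=-4(4-\rho)/\mathcal D$. Computing in the coordinates $(u_g,\mu)$ gives
$$\det\widetilde{\mathcal F}_0=\rho^{-2}\prod d_g\cdot\Big(\tfrac12-\varphi-\sum d_g^{-1}\Big)=\mathcal D\,(\tfrac12-\varphi)+4(4-\rho). \tag{18}$$
By continuity, the last expression is valid everywhere.

**Lemma 8.** For $p\in[-1,1]^2$ we have $\varphi(p,0)\ge0$. If $\rho\le6/5$, then $\varphi(p,0)\le7/5$.

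**Proof.** Let $N=|g|^2\ge10$ and $d=N-2+\rho$. The average of $1/d_g$ over $\pm g$ is $d/(d^2-4(g\cdot p)^2)$. The average of $4(g\cdot p)^2$ over $g$ and $Jg$ is $2N\rho$. So the average of $1/d_g$ over the four rotations of $g$ lies between
$$\frac1d+\frac{2N\rho}{d^3}\qquad\text{and}\qquad\frac1d+\frac{2N\rho}{d(d^2-4N\rho)}.$$
The first quantity is at least $1/(N-2)$, because $d^2\le N^2\le2N(N-2)$. This gives $\varphi\ge0$.

For $\rho\le6/5$, we have $d\ge0.8N$ and
$$d^2-4N\rho\ge(N-0.8)^2-4.8N\ge0.36N^2.$$
Hence $\varphi\le7\rho\sum'N^{-2}$. For odd $j$ there are $4j$ indices with $\max|g_i|=j$. Thus
$${\sum}'N^{-2}\le\frac8{100}+\frac4{324}+\sum_{j=5,7,\dots}\frac4{j^3}\le\frac8{100}+\frac4{324}+\frac1{16}<\frac16.\qquad∎$$

We claim that (18) is positive.

- If $\mathcal D\le0$, then $\mathcal D\ge-12$ and $\frac12-\varphi\le\frac12$. So (18) is at least $-6+8=2$.
- If $\mathcal D>0$, then $\rho\le6/5$. Otherwise $p_1^2p_2^2\ge\rho-1$ would give $16\sigma^2\ge64(\rho-1)/\rho^2\ge80/9>(4-\rho)^2$. Now $\frac12-\varphi\ge-\frac9{10}$ and $\mathcal D\le4(4-\rho)$, so (18) is again positive.

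By uniform convergence, $\det\widetilde{\mathcal F}_r>0$ everywhere for small $r$. For $s>0$, this is the no-fold condition.

At $s=0$, the block on $(z_0,\mu,z_3)$ has negative determinant by Section 7.2. Its Schur complement therefore has negative determinant. That complement is the second-order coefficient of $\mathfrak s$ after all directions complementary to its kernel have been eliminated, so it is a positive multiple of $Q(\omega)$. The choice of complementary subspace does not matter, because $\Phi^*T_1\Phi=0$. Thus $\det Q(\omega)<0$, and (H2) holds.

### 7.4 Backward modes

Let $\tilde\omega=(\omega_2,\omega_1)^T$. By symmetry, the coupling of $z_3$ to $(z_1,z_2)$ at $s=0$ is exactly a constant multiple of $\tilde\omega$. By (17), the Schur complement just considered is
$$I_2+\tfrac12\omega\omega^T-\Xi\,\tilde\omega\tilde\omega^T+o(1),\qquad\Xi=\frac{4+o(1)}{\tilde f_r(e_r)}\to\infty .$$
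So, with our sign convention and up to a common positive factor,
$$a=\tfrac32+o(1),\qquad b=\Xi-1+o(1),\qquad c=\Xi-\tfrac12+o(1).$$

Now let $s$ denote the parameter of $\mathcal S_2$. Along this curve $k$ decreases with $s$, and
$$E_2=\frac{m\sqrt{ab}\,(1-s^2)}{\sqrt{(b+cs)^2+ab-a(a+b)s^2}}.$$
Take $s_0=-(b-a)/c$, which tends to $-1$. Since $c<a+b$, the upper edge of $\mathcal I$ is $m\sqrt{1-s_0^2}$. At $s_0$,
$$E_2^2=m^2\frac b{a+b}(1-s_0^2)=(4+o(1))\frac{m^2}\Xi ,$$
so this energy lies in $\mathcal I$. At $s=-3/4$, which corresponds to a smaller $k$,
$$E_2^2=\Big(\frac{147}{32}+o(1)\Big)\frac{m^2}\Xi .$$
Both energies are positive, and the second is larger. Hence $E_2'(k)<0$ at some point where $E_2\in\mathcal I$. Theorem 1(a) gives backward modes for small $\delta$. ∎
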